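\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\G}{{\bf G}}
\newcommand{\A}{\mathbb{A}_k}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Eisenstein series and the Riemann Hypothesis]{Eisenstein series and the Riemann Hypothesis \\ for the classical groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ and $\pi$ be globally generic cuspidal representations of split classical or general linear groups over a global function field. Lomel\'i proved that $L(s,\tau\times\pi)$ is rational, has a functional equation and satisfies the Riemann Hypothesis. We give a simpler proof, uniform in the characteristic, which needs the lift to $\GL_N$ only at almost all places. The local factors are read off from Plancherel measures. Purity of the lift follows by comparing zeros of twisted $L$-functions with poles of Eisenstein series. No classification of discrete series or of unitary representations is used.
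\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a global function field of characteristic $p$ with constant field $\mathbb{F}_q$, and let each of $\G_m$, $\G_n$ be a general linear or a split classical group. To globally generic cuspidal representations $\tau$ of $\G_m(\A)$ and $\pi$ of $\G_n(\A)$, Lomel\'i \cite{Lo15} attaches local factors at every place, and hence products
\[
L(s,\tau\times\pi)=\prod_v L(s,\tau_v\times\pi_v),\qquad
\varepsilon(s,\tau\times\pi)=\prod_v\varepsilon(s,\tau_v\times\pi_v,\psi_v).
\]
We give a new proof of his main result, Theorem~4.4 of \cite{Lo15}, including the construction of the local factors.

\subsection*{Theorem} \emph{In every characteristic $p$ the following hold.}
\begin{itemize}
\item[(i)] (Rationality). \emph{The product $L(s,\tau\times\pi)$ converges for $\Re(s)\gg0$ and is a rational function of $q^{-s}$.}
\item[(ii)] (Functional equation). $L(s,\tau\times\pi)=\varepsilon(s,\tau\times\pi)L(1-s,\tilde\tau\times\tilde\pi)$.
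\item[(iii)] (Riemann Hypothesis). \emph{Every zero of $L(s,\tau\times\pi)$ has real part $1/2$.}
\end{itemize}
As usual, in (iii) the representations are normalized to be unitary.

\medskip

The proof in \cite{Lo15} assumes $p\ne2$. It uses the functorial lift of \cite{Lo09} at every place, which rests on the classification of generic discrete series and on the standard module theorem. It also uses the description of the image of the lift coming from the descent of Ginzburg, Rallis and Soudry. The restriction on $p$ was removed in \cite{Lo19}, where results on the generic unitary dual are imported from characteristic zero by means of close local fields; see also \cite{dCHL}. More generally, \cite{LoLS} deduces the Riemann Hypothesis for Langlands--Shahidi $L$-functions from the Ramanujan conjecture. That conjecture is studied for general groups in \cite{CH}, through the classification of the spherical unitary dual, and in the recent preprints \cite{GLR,OAI}. We use none of these results on temperedness or unitarity.

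We keep three deep inputs of the earlier proofs: the work of L.~Lafforgue, Deligne's theory of weights, and the existence of a \emph{weak} lift to $\GL_N$. They are stated in \S~1, together with the axioms for $\gamma$-factors. A weak lift carries no information on the ramified places, and its cuspidal constituents need not be unitary. These are the two difficulties to be overcome.

The first is treated in \S~2. The zeros and poles of Plancherel measures show that the Galois representation of the weak lift, restricted to a place $v$ and semisimplified, depends only on $\pi_v$. This gives the $\gamma$-factors for all pairs of groups at once. Controlling local parameters by Plancherel measures is an idea of Gan and Lomel\'i \cite{GL}; see also \cite{DHKM}. We combine it with the classical device of isolating a place by a highly ramified twist.

The second is treated in \S~3. Let $r$ be the largest exponent of the weak lift. Twists of the standard $L$-function of $\pi$ then have many zeros on $\Re(s)=1/2+r$. If $r>0$, we turn one of them into a pole of an Eisenstein series which cannot have one. For $r\ge1/2$ this is Shahidi's non-vanishing argument \cite{Sh}, with the twisting argument of Kim and Shahidi \cite{KS}. For $0<r<1/2$ we first form a residual representation $\pi'$, as in Kim's approach to holomorphy. Instead of excluding $\pi'$ by a classification of unitary representations, we induce once more, from $(\chi\circ\det)\otimes\pi'$ with $\det$ taken on $\GL_2$, and count zeros. This step, \S~3.6, appears to be new.

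The theorem is proved in \S~4. Local $L$-factors never vanish, so zeros with $\Re(s)>1/2$ are visible in the partial $L$-function. The functional equation takes care of the other half plane. Thus we never compare $L$-factors with Galois $L$-factors at a ramified place. Temperedness at such places, and the holomorphy of tempered local $L$-functions, are neither used nor reproved.

\section{Extended $\gamma$-factors}

\subsection{Local notation} Let $F$ be a local field of characteristic $p$, with Weil group $W_F$ and residue field of order $q_F$. We write $\nu$ for the absolute value, local or global, viewed also as a character of a Weil group or, through $\det$, of a general linear group. Parabolic induction is normalized. The following table defines the dimension $N$ of the standard representation of the dual group, and a functor $R$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\G_n$ & $\GL_n$ & $\SO_{2n+1}$ & $\Sp_{2n}$ & $\SO_{2n}$\\ \hline
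$N$ & $n$ & $2n$ & $2n+1$ & $2n$\\
$R$ & $0$ & ${\rm Sym}^2$ & $\wedge^2$ & $\wedge^2$\\ \hline
\end{tabular}
\end{center}
The corresponding dimension for $\G_m$ is $M$. We let $\omega_\pi$ be the central character of $\pi$ for a general linear group, and put $\omega_\pi=1$ for a classical group. As in \cite{Lo15}, $\mathfrak{ls}(p)$ is the class of quadruples $(F,\tau,\pi,\psi)$, where $\tau$, $\pi$ are irreducible generic representations of $\G_m(F)$, $\G_n(F)$ and $\psi\neq1$ is a character of $F$.

An irreducible representation of a Levi subgroup $\prod_i\GL_{n_i}\times\G_{n_0}$ of a classical group has the form $\xi=\rho_1\otimes\cdots\otimes\rho_d\otimes\pi_0$. Its \emph{pieces} are
\[
\pi_0,\ \rho_1,\ \tilde\rho_1,\ \dots,\ \rho_d,\ \tilde\rho_d .
\]
The torus $\SO_2$ is always counted as $\GL_1\times\SO_0$. If $n_0=0$, the piece $\pi_0$ is the trivial character of $\GL_1$ in the symplectic case, and is omitted otherwise. For a Levi subgroup of $\GL_n$, the pieces of $\rho_1\otimes\cdots\otimes\rho_d$ are the $\rho_i$. Recall that $\xi$ is generic whenever the representation induced from it has a generic constituent.

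\subsection{Global notation} The class $\mathcal{LS}(p)$ consists of the quadruples $(k,\tau,\pi,\psi)$, with $\tau$, $\pi$ globally generic and cuspidal and $\psi\ne1$ a character of $k\backslash\A$. The letter $S$ denotes a non-empty finite set of places outside which all data are unramified, and $L^S(s,\tau\times\pi)$ is defined by the Satake parameters, viewed in $\GL_M(\mathbb{C})$ and $\GL_N(\mathbb{C})$.

A unitary character $\chi$ of $k^\times\backslash\A^\times$ is \emph{highly ramified on} a finite set $T$ if it is unramified outside $T$ and has sufficiently large order on $\mathcal{O}_v^\times$ for each $v\in T$. Such characters exist. Indeed, $\mathcal{O}_v^\times$ has characters of arbitrarily large $p$-power order. A finite product of these is trivial on $\mathbb{F}_q^\times=k^\times\cap\prod_v\mathcal{O}_v^\times$, and so extends to the id\`ele class group.

Fix $\ell\ne p$ and an isomorphism $\overline{\mathbb{Q}}_\ell\simeq\mathbb{C}$. For an $\ell$-adic representation $\sigma$ of the Weil group $W_k$, let $\sigma_v$ be the \emph{semisimplification} of its restriction to $W_{k_v}$. We call $\sigma$ \emph{pure} if its Frobenius eigenvalues at unramified places have absolute value $1$. It \emph{matches} an automorphic representation if these eigenvalues are the Satake parameters at almost all places. In proofs, $S$ is taken to contain the exceptional places.

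\subsection{Galois representations and globalization} We quote the following results.

\smallskip
\noindent{\bf (A)} (\cite{LRS}; \cite[VI.9, VI.10, VII.5]{LaL}). There is a bijection $\rho\mapsto\phi_\rho$ from supercuspidal representations of $\GL_a(F)$ to irreducible $a$-dimensional representations of $W_F$, given for $a=1$ by class field theory. Every cuspidal $\Pi$ on $\GL_a(\A)$ is matched by an irreducible $\sigma_\Pi$, which is pure if $\Pi$ is unitary. If $\Pi_v$ is supercuspidal, then $\sigma_{\Pi,v}=\phi_{\Pi_v}$.

\smallskip
\noindent{\bf (B)} (Weak lift). A globally generic cuspidal representation $\pi$ of a split classical group is matched by
\begin{equation}\label{weak}
\sigma_\pi=\bigoplus_{j=1}^t\sigma_{\Pi_j}\,\nu^{r_j}
\end{equation}
for some unitary cuspidal representations $\Pi_j$ of general linear groups and some real numbers $r_j$. This is what the converse theorem provides (\cite{Lo09}, \cite[\S~7]{Lo19}), since every automorphic representation of $\GL_N$ is a constituent of one induced from cuspidal data. It also follows from \cite{LaV} and \cite{LaL}. Nothing is assumed about the $r_j$. By Chebotarev's theorem, $\sigma_\pi$ is self-dual with trivial determinant.

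\smallskip
\noindent{\bf (C)} (Grothendieck; \cite[\S~9]{De73}, \cite[3.2.1.1]{Lau}; \cite[3.2.3, 3.3.10]{De80}). Let $\sigma$ be an $\ell$-adic representation of $W_k$, unramified outside $S$.
\begin{itemize}
\item[(C1)] $L^S(s,\sigma)$ is rational in $q^{-s}$. If $\psi$ is unramified outside $S$, then
\[
L^S(s,\sigma)=\prod_{v\in S}\gamma(s,\sigma_v,\psi_v)\;L^S(1-s,\sigma^\vee).
\]
(Galois $\gamma$-factors depend only on the semisimplification.)
\item[(C2)] If $\sigma$ is pure, then $L^S(s,\sigma)$ converges absolutely for $\Re(s)>1$ and has no zero with $\Re(s)>1/2$.
\item[(C3)] Suppose $\sigma\neq0$ is pure and no $\sigma_v$, $v\in S$, has inertia invariants. Then $L^S(s,\sigma)$ is a polynomial in $q^{-s}$ with all its zeros on $\Re(s)=1/2$. By the Grothendieck--Ogg--Shafarevich formula, its degree is at least $|S|-2$.
\end{itemize}

\smallskip
\noindent{\bf (D)} (Poincar\'e series; \cite[Theorem~1.1]{GL}). A generic supercuspidal representation of $\G_n(k_v)$ is the component at $v$ of a globally generic cuspidal representation whose other components are constituents of principal series.

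The cited theorem asks that the central and Whittaker characters be local components of global ones. The former always is. The latter may be chosen so, because $k$ is dense in $k_v$ and the Whittaker integral of a supercuspidal matrix coefficient is locally constant in the character.

\subsection{Intertwining operators} View $\GL_a\times\G_n$ as a Levi subgroup of the group $\G_{a+n}$ of the same type as $\G_n$. Let $\rho\otimes\pi$ be an irreducible cuspidal or square-integrable automorphic representation of it, with $\rho$, $\pi$ matched by $\sigma_\rho$, $\sigma_\pi$. Let $\cM(s)$ be the standard intertwining operator on ${\rm ind}(\rho\nu^s\otimes\pi)$. By the Gindikin--Karpelevich formula, it acts on sections spherical outside $S$ as the product of the local operators at $S$ and the scalar
\begin{equation}\label{GK}
c^S(s,\rho\otimes\pi)=
\frac{L^S(s,\sigma_\rho\otimes\sigma_\pi^\vee)\,L^S(2s,R\sigma_\rho)}
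{L^S(1+s,\sigma_\rho\otimes\sigma_\pi^\vee)\,L^S(1+2s,R\sigma_\rho)} .
\end{equation}
The operator in the reverse direction has scalar $c^S(-s,\tilde\rho\otimes\tilde\pi)$. Both operators are meromorphic, and they are mutually inverse (\cite[IV.1.10]{MW}, \cite{BL}).

\subsection{Axioms for a system of $\gamma$-factors} Following \cite[\S~1.4]{Lo15}, we consider rules that assign a non-zero $\gamma(s,\tau\times\pi,\psi)\in\mathbb{C}(q_F^{-s})$ to each member of $\mathfrak{ls}(p)$, subject to these conditions.
\begin{itemize}
\item[(a)] (Invariance). \emph{Isomorphic quadruples have the same $\gamma$-factor.}
\item[(b)] (Class field theory). \emph{On $\GL_1\times\GL_1$, $\gamma(s,\chi_1\times\chi_2,\psi)$ is Tate's factor $\gamma(s,\chi_1\chi_2,\psi)$.}
\item[(c)] (Multiplicativity). \emph{If $\tau$, $\pi$ are constituents of the representations induced from $\xi_1$, $\xi_2$, then $\gamma(s,\tau\times\pi,\psi)=\prod\gamma(s,\tau'\times\pi',\psi)$, where $\tau'$ runs over the pieces of $\xi_1$ and $\pi'$ over those of $\xi_2$.}
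\item[(d)] (Dependence on $\psi$). \emph{Replacing $\psi(x)$ by $\psi(ax)$ multiplies the $\gamma$-factor by $\omega_\tau(a)^N\omega_\pi(a)^M|a|^{MN(s-1/2)}$.}
\item[(e)] (Functional equation). \emph{On $\mathcal{LS}(p)$,}
\[
L^S(s,\tau\times\pi)=\prod_{v\in S}\gamma(s,\tau_v\times\pi_v,\psi_v)\;L^S(1-s,\tilde\tau\times\tilde\pi).
\]
\end{itemize}
In (d) we have corrected an interchange of the first two exponents in the arXiv version of \cite{Lo15}. That paper also requires stability. We prove uniqueness without it, so its system is the one constructed below.

\subsection{Theorem} \emph{For every $p$, exactly one rule on $\mathfrak{ls}(p)$ satisfies} (a)--(e).

\section{Existence and uniqueness}

We write $f\doteq g$ if $f/g$ has neither zeros nor poles. For rational functions of $q^{-s}$, this says that $f/g$ is a monomial.

\subsection{Plancherel measures} Let $\rho\otimes\pi$ be an irreducible representation of $\GL_a(F)\times\G_n(F)$. The local intertwining operator on ${\rm ind}(\rho\nu^s\otimes\pi)$, followed by the one in the reverse direction, is a scalar $\mu(s,\rho\otimes\pi)^{-1}$. We need two general properties of Harish-Chandra's function $\mu$; see \cite[IV.1--IV.3]{Wa} and \cite[Proposition~4.1]{He}, or the account in \cite[\S~3]{So}.
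\begin{itemize}
\item[(P1)] It is, up to a constant, the product of the rank one $\mu$-functions of the supercuspidal support, taken over the reduced roots in the unipotent radical.
\item[(P2)] The $\mu$-function of a supercuspidal representation $\xi$ of a maximal Levi subgroup is a non-zero constant, unless a non-trivial relative Weyl element carries $\xi$ to an unramified twist of itself.
\end{itemize}
In particular, if $\pi$ has supercuspidal support $\rho_1\otimes\cdots\otimes\rho_d\otimes\pi_0$, then
\begin{equation}\label{mult}
\mu(s,\rho\otimes\pi)\doteq\mu(s,\rho\otimes\pi_0)\prod_i\mu(s,\rho\otimes\rho_i)\,\mu(s,\rho\otimes\tilde\rho_i).
\end{equation}
Here the first factor is computed in $\G_{a+n_0}$, also when $n_0=0$. For $\G_n=\GL_n$ only the factors $\mu(s,\rho\otimes\rho_i)$ occur.

For a semisimple representation $\phi$ of $W_F$, put
\[
\Gamma(s,\phi)=\gamma(s,\phi,\psi)\,\gamma(-s,\phi^\vee,\overline\psi).
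\]
If $\phi$ has no inertia invariants, then $\Gamma(s,\phi)\doteq1$.

\subsection{Proposition} \emph{For each irreducible generic representation $\pi$ of $\G_n(F)$, there is a unique semisimple representation $\phi_\pi$ of $W_F$ such that
\begin{equation}\label{planch}
\mu(s,\rho\otimes\pi)\doteq\Gamma(s,\phi_\rho\otimes\phi_\pi^\vee)\,\Gamma(2s,R\phi_\rho)
\end{equation}
for all supercuspidal representations $\rho$ of all $\GL_a(F)$. Moreover:}
\begin{itemize}
\item[(1)] \emph{If $\pi$ is globally generic and cuspidal, then $\phi_{\pi_v}=\sigma_{\pi,v}$ at every place.}
\item[(2)] \emph{If $\pi$ is a constituent of the representation induced from $\xi$, then $\phi_\pi$ is the sum of the parameters of the pieces of $\xi$.}
\item[(3)] \emph{$\dim\phi_\pi=N$, $\det\phi_\pi=\omega_\pi$ and $\phi_{\tilde\pi}=\phi_\pi^\vee$. For $\GL_n$, also $\phi_{\pi\nu^s}=\phi_\pi\nu^s$.}
\end{itemize}

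\subsection*{Proof} \emph{Uniqueness.} Let $u(s)$ be the multiplicity of $\phi_\rho\nu^s$ in $\phi_\pi$. It is the order of the pole at $s$ of $L(s,\phi_\rho\otimes\phi_\pi^\vee)$, and also of $L(-s,\phi_\rho^\vee\otimes\phi_\pi)$. Hence $\Gamma(s,\phi_\rho\otimes\phi_\pi^\vee)$ vanishes at $s$ to order
\[
2u(s)-u(s-1)-u(s+1).
\]
Since $u(s)=0$ for $\Re(s)\ll0$, these orders determine $u$. As $\rho$ varies, they determine $\phi_\pi$.

\emph{Components of cusp forms.} Let $\pi$ be globally generic and cuspidal. We allow $n=0$, with $\sigma_\pi$ trivial of dimension $N$. Fix a place $v$ and a supercuspidal representation of $\GL_a(k_v)$. By (D) the latter is $\rho_v$ for a cuspidal $\rho$. Choose $S\ni v$ for $\rho$, $\pi$ and $\psi$, and let $\chi$ be highly ramified on $S-\{v\}$. After multiplying $\chi$ by an imaginary power of $\nu$, we have $\chi_v=1$. Replace $\rho$ by $\chi\rho$.

The two global operators of \S~1.4 are mutually inverse. So \eqref{GK} and (C1) give
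\begin{equation}\label{globalmu}
\prod_{w\in S}\mu(s,\rho_w\otimes\pi_w)\doteq
\prod_{w\in S}\Gamma(s,\sigma_{\rho,w}\otimes\sigma_{\pi,w}^\vee)\,\Gamma(2s,R\sigma_{\rho,w}).
\end{equation}
We claim that all factors with $w\ne v$ are monomials. On the right, the representations are twists of fixed ones by $\chi_w$ or $\chi_w^2$, so they have no inertia invariants. On the left, (P1) leaves us with rank one data of the forms
\[
\chi_w\rho'\otimes\rho'',\qquad \chi_w\rho'\otimes\chi_w^{-1}\rho'',\qquad \chi_w\rho'\otimes\pi_0 .
\]
The first two lie in general linear groups and the third in a classical group. The supercuspidal representations $\rho'$, $\rho''$, $\pi_0$ belong to a finite set independent of $\chi$. The non-trivial Weyl element, if there is one, exchanges the factors in the first two cases, and dualizes $\chi_w\rho'$ in the third. It therefore changes the central character on units, because $\chi_w$ has large order there. The claim follows from (P2).

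What remains of \eqref{globalmu} is \eqref{planch} for $\pi_v$, with $\phi_{\pi_v}=\sigma_{\pi,v}$. This proves (1).

\emph{The general case.} By (1) and (D), $\phi_\pi$ exists for supercuspidal $\pi$, and for $\GL_n$ it is the parameter in (A). It inherits (3) from the global representation $\sigma_\pi$. For arbitrary $\pi$, take the sum of the parameters of the pieces of its supercuspidal support. This satisfies \eqref{planch} by \eqref{mult}, and (3) persists. Transitivity of the supercuspidal support gives (2). \qed

\subsection{Existence} Define
\begin{equation}\label{gamma}
\gamma(s,\tau\times\pi,\psi)=\gamma(s,\phi_\tau\otimes\phi_\pi,\psi).
\end{equation}
Axiom (a) follows from the uniqueness in Proposition~2.2, (b) from (A), (c) from (2), and (d) from (3). Axiom (e) for large $S$ is (C1) for $\sigma_\tau\otimes\sigma_\pi$, in view of (1). By (2), the parameter of an unramified representation is its Satake parameter. So unramified places may be removed from $S$, and (e) holds in general.

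\subsection{Uniqueness} Consider two rules satisfying (a)--(e). By (c), it is enough to compare them on a supercuspidal pair. Write $F=k_v$ and globalize both representations by (D). By (d), we may suppose that the additive character is the component of a global one. At each $w\ne v$ the two rules give the same product of Tate factors, by (b) and (c). Then (e) shows that they agree at $v$. This completes the proof of Theorem~1.6. \qed

\section{Purity}

This section is independent of \S~2.

\subsection{Proposition} \emph{If $\pi$ is a unitary globally generic cuspidal representation of $\G_n(\A)$, then $\sigma_\pi$ is pure.}

\smallskip
For $\GL_n$ and $\SO_2$ this follows from (A). So let $\G_n$ be a semisimple classical group, $n\ge1$. Since $\sigma_\pi$ is self-dual, the exponents $r_j$ in \eqref{weak} are symmetric about $0$. Put $r=\max_j r_j$ and number them so that $r_1=-r$. \emph{We assume $r>0$} and derive a contradiction.

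\subsection{Eisenstein series} Let $\rho\otimes\pi_1$ be a unitary representation of $\GL_a\times\G_l$ as in \S~1.4, where $l\ge n$. Let $E(s,f)$ be the Eisenstein series of a holomorphic section $f_s$ of ${\rm ind}(\rho\nu^s\otimes\pi_1)$, spherical outside $S$. A cuspidal representation of $\GL_{a_1}\times\cdots\times\GL_{a_d}\times\G_n$ has \emph{exponent} $(x_1,\dots,x_d)\in\mathbb{R}^d$ if it is a unitary one twisted by $\nu^{x_1}\otimes\cdots\otimes\nu^{x_d}$. We use the following standard facts.

\begin{itemize}
\item[(E1)] $E(s,f)$ is meromorphic \cite{BL}. For cuspidal $\rho\otimes\pi_1$, it is holomorphic on $\Re(s)=0$ \cite[IV.1.11]{MW}.

\item[(E2)] The cuspidal components of the constant terms of $E(s,f)$ are sums of intertwining operators applied to those of $f_s$. The sum is over the Weyl elements $w$ that carry the cuspidal Levi subgroup to a standard one and keep the positive roots of $\GL_a\times\G_l$ positive \cite[II.1.7]{MW}. For cuspidal data the terms are just $f_s$ and $\cM(s)f_s$.

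\item[(E3)] An automorphic form is square-integrable if all its cuspidal components have exponents with $a_1x_1+\cdots+a_ix_i<0$ for $1\le i\le d$ \cite[I.4.11]{MW}.

\item[(E4)] For suitable $f$, every pole of $c^S(s,\rho\otimes\pi_1)$ is a pole of $\cM(s)f_s$. If $\rho\otimes\pi_1$ is cuspidal and globally generic, then for suitable $f$ a Whittaker coefficient of $E(s,f)$ is the inverse of the denominator in \eqref{GK}.
\end{itemize}

For (E4), use \eqref{GK} and the Casselman--Shalika formula outside $S$ (see \cite[\S~1.5]{Lo19}). At $v\in S$, take a section supported in the open cell, given there by a fixed compactly supported function on the unipotent radical. Its intertwining and Whittaker integrals at the identity do not depend on $s$, and can be made non-zero.

Two consequences of (E2) will be used. First, at a pole of $E(s,f)$ the leading Laurent coefficient is a non-zero automorphic form, and its exponents come from terms with $w\ne1$, because $f_s$ is holomorphic. Second, if one term has a pole at $s_0$ and no other term has the same exponent there, then $E(s,f)$ has a pole at $s_0$. Indeed, the action of the center of the Levi subgroup separates that term from the others near $s_0$.

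\subsection{Lemma} \emph{Let $\rho=\chi\circ\det$, where $\chi$ is a unitary id\`ele class character and $\chi^2$ is ramified somewhere. At a pole $s_0$ of $E(s,f)$ with $\Re(s_0)>0$, the leading coefficient is not square-integrable.}

\subsection*{Proof} At $v\notin S$, the leading coefficient is a Hecke eigenfunction. Its Satake eigenvalues are those of $\pi_{1,v}$ together with
\begin{equation}\label{satake}
z^{\pm1}q_v^{\,j-(a+1)/2}\quad(1\le j\le a),\qquad z=\chi_v(\varpi_v)\,q_v^{-s_0},
\end{equation}
where $\varpi_v$ is a uniformizer. The Satake eigenvalues of a square-integrable form are stable under $x\mapsto1/\bar x$. For a classical group they are also stable under inversion, hence under complex conjugation. This applies to $\pi_1$. If it applied to the leading coefficient, the list \eqref{satake} would be stable under conjugation. Since $|z|<1$, its unique member of least absolute value is $zq_v^{(1-a)/2}$, so $z$ would be real. As this holds for all $v\notin S$, we would get $\chi^2=\nu^{-2i\Im(s_0)}$, which is unramified. \qed

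\subsection{The twisting character} Fix a set $S_0$ as in \S~1.2 for $\pi$, its Whittaker character and the $\Pi_j$. Let $\chi_0$ be highly ramified on $S_0$. By (C3), $L^{S_0}(s,\chi_0^2)$ is a polynomial in $q^{-s}$; let $D$ be its degree. Choose a quadratic character $\eta$ ramified at more than $2D+2$ places. Put $\chi=\chi_0\eta$, and let $S$ be the union of $S_0$ and the places where $\eta$ ramifies. Then:
\begin{itemize}
\item[(T1)] For $\sigma=\sigma_{\Pi_j}$ or $\sigma_{\Pi_j}^\vee$, the function $L^S(s,\chi\sigma)$ is a polynomial in $q^{-s}$ of degree greater than $2D$, with all its zeros on $\Re(s)=1/2$.
\item[(T2)] $L^S(s,\chi^2)$ is a polynomial in $q^{-s}$ with at most $D$ zeros off the line $\Re(s)=0$.
\end{itemize}
Zeros are counted in the variable $q^{-s}$, with multiplicity. Statement (T1) is (C3). For (T2), note that $\chi^2=\chi_0^2$, and that removing Euler factors only adds zeros with $\Re(s)=0$.

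\subsection{The case $r\ge1/2$} Induce from $\chi\otimes\pi$ on $\GL_1\times\G_n$. By (T1) and (T2), the denominator in \eqref{GK} is a polynomial divisible by $L^S(1+s-r,\chi\sigma_{\Pi_1})$. So it vanishes at some $s_0$ with $\Re(s_0)=r-1/2\ge0$. By (E4), some $E(s,f)$ has a pole at $s_0$, and (E1) forces $\Re(s_0)>0$. The only exponent of the leading coefficient is $-\Re(s_0)$, so it is square-integrable. This contradicts Lemma~3.3.

\subsection{The case $0<r<1/2$} \emph{A residual representation.} Let $\Pi_1$ be a representation of $\GL_h$, and induce from $\tilde\Pi_1\otimes\pi$. The numerator in \eqref{GK} contains
\[
\prod_j L^S(s+r_j,\sigma_{\Pi_1}^\vee\otimes\sigma_{\Pi_j}).
\]
At $s=1+r$ no factor vanishes, by (C2). The factor $j=1$ has a pole there, because $\sigma_{\Pi_1}^\vee\otimes\sigma_{\Pi_1}$ is the sum of the trivial representation and a pure one. The other $L$-functions in \eqref{GK} converge absolutely at this point. Hence some $E(s,f)$ has a pole at $1+r$. The only exponent of its leading coefficient is $-1-r$, so this coefficient is square-integrable.

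Let $\pi'$ be an irreducible summand of the representation of $\G_{h+n}(\A)$ that it generates. The forms in $\pi'$ have the single exponent $-1-r$, on $\GL_h\times\G_n$, and $\pi'$ is matched outside $S$ by
\[
\sigma_{\pi'}=\sigma_\pi\oplus\sigma_{\Pi_1}^\vee\nu^{1+r}\oplus\sigma_{\Pi_1}\nu^{-1-r}.
\]
Write this as $\bigoplus_i\sigma_i\nu^{e_i}$, with each $\sigma_i$ as in (T1) and $e_i\in[-r,r]\cup\{\pm(1+r)\}$.

\smallskip
\emph{A pole on $\Re(s)=r$.} Now induce from $(\chi\circ\det)\otimes\pi'$ on $\GL_2\times\G_{h+n}$. The character $\chi\circ\det$ is matched by $\chi\nu^{1/2}\oplus\chi\nu^{-1/2}$, so \eqref{GK} telescopes to
\begin{equation}\label{c2}
c^S(s)=\frac{L^S(2s-b,\chi^2)}{L^S(2s+1+b,\chi^2)}\,
\prod_i\frac{L^S(s-\frac12+e_i,\chi\sigma_i)}{L^S(s+\frac32+e_i,\chi\sigma_i)} .
\end{equation}
Here $b=1$ for odd orthogonal groups and $b=0$ otherwise. Every $L$-function in \eqref{c2} is a polynomial in $q^{-s}$. We count zeros on the line $\Re(s)=r$.
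\begin{itemize}
\item The denominator with $e_i=-1-r$ has more than $2D$ zeros there, by (T1).
\item The $i$-th numerator vanishes only on $\Re(s)=1-e_i$. This is never our line, since $r<1-r<1+r$.
\item $L^S(2s-b,\chi^2)$ has at most $2D$ zeros there, by (T2), since $2r\ne b$.
\end{itemize}
Hence $c^S(s)$ has a pole at some $s_0$ with $\Re(s_0)=r$. By (E4), so does $\cM(s)f_s$ for a suitable $f$.

\smallskip
\emph{The exponents.} At $s_0$, the only cuspidal component of $f_s$ lies on $\GL_1\times\GL_1\times\GL_h\times\G_n$ and has exponent $(r-\frac12,\,r+\frac12,\,-1-r)$. The elements $w$ of (E2) are the signed permutations of the three blocks that keep the roots $x_1-x_2$ and $x_3$ positive. (For even orthogonal groups, a sign change may be accompanied by an outer automorphism of $\G_n$, which has no effect on exponents.) There are twelve of them. Their exponents are obtained by inserting $-1-r$ before, inside or after one of the four pairs
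\[
(r-\tfrac12,\ r+\tfrac12),\quad
(r-\tfrac12,\ -r-\tfrac12),\quad
(-r-\tfrac12,\ r-\tfrac12),\quad
(-r-\tfrac12,\ \tfrac12-r).
\]

The last pair followed by $-1-r$ gives the cuspidal component of $\cM(s)f_s$. This component determines $\cM(s)f_s$, so it has a pole at $s_0$. No other exponent has middle entry $\frac12-r$. Therefore $E(s,f)$ has a pole at $s_0$.

Each of the four pairs has negative first entry, and their sums are $2r$, $-1$, $-1$ and $-2r$. Moreover $2r-h(1+r)<0$. So the inequalities of (E3) hold for every exponent except the first pair followed by $-1-r$. That exponent belongs to $w=1$, and does not occur in the leading coefficient. The leading coefficient is thus square-integrable, contrary to Lemma~3.3.

Both cases are impossible. So $r=0$, which proves Proposition~3.1. \qed

\section{Extended $L$-functions and root numbers}

\subsection{Local factors} For an essentially tempered generic pair $\tau'$, $\pi'$, let $P_{\tau'\times\pi'}$ be the polynomial with constant term $1$ such that $P_{\tau'\times\pi'}(q_F^{-s})$ has the same zeros as $\gamma(s,\tau'\times\pi',\psi)$, with multiplicity. By the Langlands classification, every irreducible representation is attached to an essentially tempered representation of a Levi subgroup, its Langlands datum. For $(F,\tau,\pi,\psi)\in\mathfrak{ls}(p)$ put
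\begin{equation}\label{local}
\begin{split}
L(s,\tau\times\pi)&=\prod_{\tau',\pi'}P_{\tau'\times\pi'}(q_F^{-s})^{-1},\\
\varepsilon(s,\tau\times\pi,\psi)&=\gamma(s,\tau\times\pi,\psi)\,\frac{L(s,\tau\times\pi)}{L(1-s,\tilde\tau\times\tilde\pi)},
\end{split}
\end{equation}
where $\tau'$, $\pi'$ run over the pieces of the Langlands data of $\tau$, $\pi$. This is Shahidi's recipe, prescribed by properties (viii) and (x)--(xii) in \cite[\S~4.1]{Lo15}. By Theorem~1.6, these are the local factors of that paper.

\subsection{Lemma} \emph{The local $L$-factor has no zeros, and the local $\varepsilon$-factor is a monomial. If $\tau$ and $\pi$ are unramified with Satake eigenvalues of absolute value $1$, then $L(s,\tau\times\pi)=L(s,\phi_\tau\otimes\phi_\pi)$. If in addition $\psi$ is unramified, then $\varepsilon(s,\tau\times\pi,\psi)=1$.}

\subsection*{Proof} The first assertion is clear from \eqref{local}. The Langlands datum of a contragredient is conjugate to the contragredient of the Langlands datum. So, by Proposition~2.2, its pieces have the dual parameters. The identity $\gamma(s,\phi,\psi)\gamma(1-s,\phi^\vee,\overline\psi)=1$ and \eqref{gamma} give
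\[
\gamma(s,\tau'\times\pi',\psi)\doteq P_{\tau'\times\pi'}(q_F^{-s})\big/P_{\tilde\tau'\times\tilde\pi'}(q_F^{s-1}).
\]
Multiplying over the pieces and using axiom (c), we find $\varepsilon\doteq1$.

In the unramified case, $\tau$ and $\pi$ are constituents of unitary principal series, hence tempered. For unramified $\psi$, each $\gamma$-factor involved equals $L(1-s,\phi^\vee)/L(s,\phi)$ with $\phi$ unramified and unitary. The two $L$-factors have their poles on $\Re(s)=1$ and $\Re(s)=0$ respectively, so nothing cancels. The remaining assertions follow. \qed

\subsection{Theorem} \emph{Let $(k,\tau,\pi,\psi)\in\mathcal{LS}(p)$, with $p$ arbitrary.}
\begin{itemize}
\item[(i)] \emph{$L(s,\tau\times\pi)$ converges for $\Re(s)\gg0$ and is a rational function of $q^{-s}$.}
\item[(ii)] $L(s,\tau\times\pi)=\varepsilon(s,\tau\times\pi)L(1-s,\tilde\tau\times\tilde\pi)$.
\item[(iii)] \emph{For unitary $\tau$ and $\pi$, every zero of $L(s,\tau\times\pi)$ has real part $1/2$.}
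\end{itemize}

\subsection*{Proof} A character of $\SO_2$ may be replaced by its two pieces, and twisting a representation of a general linear group by a power of $\nu$ translates $s$. So we may assume throughout that $\tau$ and $\pi$ are unitary. By Proposition~3.1, $\sigma=\sigma_\tau\otimes\sigma_\pi$ is pure. For large $S$, Lemma~4.2 then gives
\begin{equation}\label{final}
L(s,\tau\times\pi)=L^S(s,\sigma)\prod_{v\in S}L(s,\tau_v\times\pi_v).
\end{equation}
It also shows that $\varepsilon(s,\tau\times\pi)=\prod_{v\in S}\varepsilon(s,\tau_v\times\pi_v,\psi_v)$ is a monomial in $q^{-s}$.

Part (i) follows from \eqref{final}, (C1) and (C2). Substituting \eqref{local} into axiom (e) gives (ii).

By (C2) and Lemma~4.2, no factor on the right of \eqref{final} vanishes when $\Re(s)>1/2$. The same holds for the pair $\tilde\tau$, $\tilde\pi$. Since $\varepsilon(s,\tau\times\pi)$ is a monomial, (ii) shows that $L(s,\tau\times\pi)$ has no zero with $\Re(s)<1/2$ either. This proves (iii). \qed

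\end{document}
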